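\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the BPB property for numerical radius]{A short proof of the Bishop-Phelps-Bollob\'as property for numerical radius in $\ell_1$ and $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guirao and Kozhushkina proved that $\ell_1$ and $c_0$ have the Bishop-Phelps-Bollob\'as property for numerical radius. We deduce their theorem from one inequality which, by convexity, has to be checked only on multiples of the basis vectors. The argument replaces their estimate $(\ee/9)^{9/2}$ by $3\ee^3/16$, which is of optimal order. For real scalars it gives the optimal value $\ee^3/4$.
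\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bishop and Phelps~\cite{BP}, every continuous functional on a Banach space is a limit of norm attaining ones. Bollob\'as~\cite{Bol} added that a point where the norm is almost attained can be approximated at the same time. The density problem for numerical radius attaining operators goes back to Sims~\cite{Sims}, and Cardassi~\cite{Card} solved it for $\ell_1$ and $c_0$.

Following the work of Acosta, Aron, Garc\'ia and Maestre~\cite{AAGM} on the operator norm, Guirao and Kozhushkina~\cite{GK} introduced a Bollob\'as type version of that problem, recalled in Definition~\ref{def:BPB} below. Their main theorem \cite[Theorem~3.1]{GK} establishes it for $\ell_1(\mathbb{C})$ with $\delta=(\ee/9)^{9/2}$. They also treat $c_0(\mathbb{C})$, real scalars, arbitrary index sets and the preservation of weak$^*$ continuity \cite[Theorems~4.1 and~5.1]{GK}. Their proof rests on two constructive Bishop-Phelps-Bollob\'as theorems for functionals on $\ell_1$.

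Later work has aimed at greater generality. Falc\'o~\cite{Fal} dealt with the real space $L_1(\mathbb{R})$. Kim, Lee and Mart\'in~\cite{KLM} covered every $L_1(\mu)$ by representing operators as measures on a product space. Acosta, Fakhar and Soleimani-Mourchehkhorti~\cite{AFS} treated classes of representable operators on $L_1(\mu)$ by a five-step approximation, with $\delta=\ee^8/2^{33}$. Recently, Kim, Lee, Mart\'in and Rold\'an~\cite{KLMR} related the property to a Zizler type property of pairs of spaces, which they derive for $(L_1,L_1)$ and $(c_0,c_0)$ from the theorems above.

The purpose of this note is to give a short, self-contained proof of the Guirao-Kozhushkina theorem, with all the complements just listed and a better estimate; see Theorems~\ref{th:l1} and~\ref{th:c0}. The difficulty is to show that a vector at which a functional is almost $1$ lies near a certain fixed face of the unit ball. In~\cite{GK} this is done by rotating the vector, discarding its bad coordinates, taking its real part and renormalizing, with an estimate for each step. We bound the distance to the face by an \emph{affine} function of the vector (Lemma~\ref{lem:face}). Since the distance is convex, such a bound reduces to vectors with one non-zero coordinate, where it is the arithmetic-geometric mean inequality. Neither of the two constructive theorems is then needed, and one application of Markov's inequality finishes the proof.

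The other ingredients are known. Rounding the functional, truncating the point and replacing columns of the operator are the perturbations used in~\cite{GK}. The last two already occur in~\cite{AAGM}, whose Lemma~3.3 is the form of Markov's inequality customary in this subject. A reduction to finitely many indices is also used in~\cite{AFS}. Measuring the distance to a face that does not depend on the vector is the viewpoint of the approximate hyperplane property of Choi, Kim, Lee and Mart\'in~\cite{CKLM}. To our knowledge, the affine bound and the resulting sharp estimates are new.

For a Banach space $X$, let $B_X$ and $S_X$ be its closed unit ball and unit sphere, and let $\LL(X)$ be the space of bounded operators on $X$. Put
\[
\Pi(X)=\{(x,\vv)\in S_X\times S_{X^*}\colon \vv(x)=1\}.
\]
The \emph{numerical radius} of $T\in\LL(X)$ is $\nu(T)=\sup\{|\vv(Tx)|\colon (x,\vv)\in\Pi(X)\}$.

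\begin{defi}[\cite{GK}]\label{def:BPB}
The space $X$ has the \emph{Bishop-Phelps-Bollob\'as property for numerical radius} (BPBp-$\nu$) if to each $0<\ee<1$ there corresponds $\delta>0$ as follows. Whenever $\nu(T)=1$, $(x,\vv)\in\Pi(X)$ and $|\vv(Tx)|\geq1-\delta$, one can find $T_0\in\LL(X)$ and $(x_0,\vv_0)\in\Pi(X)$ with $\nu(T_0)=|\vv_0(T_0x_0)|=1$ and
\[
\nu(T-T_0)\leq\ee,\qquad \norm{x-x_0}\leq\ee,\qquad \norm{\vv-\vv_0}\leq\ee.
\]
\end{defi}

\subsection*{Notation and terminology}
We fix a non-empty set $\Gamma$ and $\mathbb{K}\in\{\mathbb{R},\mathbb{C}\}$, and write $\ell_1$, $\ell_\infty$, $c_0$ for the corresponding spaces of $\mathbb{K}$-valued families on $\Gamma$. The dualities $\ell_1^*=\ell_\infty$ and $c_0^*=\ell_1$ are given by $\vv(x)=\sum_j\vv_jx_j$, and $\omega^*$ is the topology $\sigma(\ell_1,c_0)$. The unit vectors are $e_j$ and the coordinate functionals are $e_j^*$.

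An \emph{atom} is a vector $\lambda e_j\in\ell_1$ with $|\lambda|=1$. Every finitely supported vector in $B_{\ell_1}$ is a convex combination of atoms, so $B_{\ell_1}$ is their closed convex hull. If an atom $a_j=\lambda_je_j$ is chosen for each $j$, an operator $T\in\LL(\ell_1)$ may be defined by prescribing any bounded family of values $Ta_j$, and then $\norm{T}=\sup_j\norm{Ta_j}$.

\section{A Bishop-Phelps-Bollob\'as inequality in $\ell_1$}\label{sec:ineq}

Fix $0<\ee<1$ and $(x,\vv)\in\Pi(\ell_1)$, and write $x=\sum_j|x_j|a_j$ with atoms $a_j=\lambda_je_j$. Define $\vv_0\in B_{\ell_\infty}$ by
\begin{equation}\label{eq:phi0}
(\vv_0)_j=\begin{cases}\vv_j/|\vv_j| &\text{if }|\vv_j|>1-\ee,\\ \vv_j&\text{otherwise,}\end{cases}
\end{equation}
so that $\norm{\vv-\vv_0}\leq\ee$. Set
\[
F=\{z\in B_{\ell_1}\colon \vv_0(z)=1\}\qquad\text{and}\qquad h(u)=1-\re\vv(u).
\]
The set $F$ is convex. The function $h$ is continuous, affine and non-negative on $B_{\ell_1}$.

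\begin{lem}\label{lem:face}
We have $a_j\in F$ whenever $x_j\neq0$, and
\begin{equation}\label{eq:face}
\dist(u,F)\leq\frac{\ee}{4}+\frac{2}{\ee}\,h(u)\qquad\text{for all }u\in B_{\ell_1}.
\end{equation}
\end{lem}

\begin{proof}
Since $\sum_j|x_j|h(a_j)=h(x)=0$, we have $\vv(a_j)=1$ whenever $x_j\neq0$. For such $j$, \eqref{eq:phi0} leaves $\vv_j$ unchanged, so $a_j\in F$. In particular $F\neq\emptyset$.

Both sides of~\eqref{eq:face} are continuous in $u$, the left side is convex and the right side is affine. We may therefore assume that $u=\lambda e_j$ is an atom. If $h(u)\geq\ee$, then \eqref{eq:face} holds because $\dist(u,F)\leq2$. If $h(u)<\ee$, then $|\vv_j|\geq\re\vv(u)>1-\ee$. Hence $w:=\vv_0(u)=\vv(u)/|\vv_j|$ satisfies $|w|=1$ and $\re w\geq\re\vv(u)$. Thus $\overline{w}u\in F$ and
\[
\dist(u,F)\leq|1-\overline{w}|=\sqrt{2-2\re w}\leq\sqrt{2h(u)}\leq\frac{\ee}{4}+\frac{2}{\ee}\,h(u),
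\]
the last step being the arithmetic-geometric mean inequality.
\end{proof}

\section{BPB property for numerical radius in $\ell_1$}

Since $(\ee/9)^{9/2}<3\ee^3/16$, the next statement contains \cite[Theorems~3.1 and~5.1]{GK}.

\begin{theo}\label{th:l1}
Suppose that $0<\ee<1$, $T\in S_{\LL(\ell_1)}$, $(x,\vv)\in\Pi(\ell_1)$ and $\re\vv(Tx)>1-3\ee^3/16$. Then some $T_0\in S_{\LL(\ell_1)}$ and $(x_0,\vv_0)\in\Pi(\ell_1)$ satisfy
\begin{equation}\label{eq:concl}
\norm{T-T_0}\leq\ee,\quad \norm{x-x_0}\leq\ee,\quad \norm{\vv-\vv_0}\leq\ee,\quad \vv_0(T_0x_0)=1.
\end{equation}
Moreover, $T_0$ is $\omega^*$-$\omega^*$-continuous if $T$ is, and $\vv_0\in c_0$ if $\vv\in c_0$.
\end{theo}

\begin{proof}
Take $a_j$, $\vv_0$, $F$ and $h$ as in Section~\ref{sec:ineq}, and let
\[
G=\{j\in\Gamma\colon \dist(Ta_j,F)<\ee\}.
\]
By~\eqref{eq:face}, $h(Ta_j)\geq3\ee^2/8$ for $j\notin G$. Therefore
\[
\frac{3\ee^2}{8}\sum_{j\notin G}|x_j|\leq\sum_j|x_j|\,h(Ta_j)=h(Tx)<\frac{3\ee^3}{16},
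\]
that is, $\sum_{j\notin G}|x_j|<\ee/2$. Choose a finite set $P\subset\{j\in G\colon x_j\neq0\}$ with $m:=\sum_{j\in P}|x_j|>1-\ee/2$, and put
\[
x_0=\frac1m\sum_{j\in P}|x_j|\,a_j.
\]
Then $\norm{x-x_0}=2(1-m)<\ee$.

For $j\in P$ let $T_0a_j$ be a point of $F$ within $\ee$ of $Ta_j$, and for $j\notin P$ let $T_0a_j=Ta_j$. Then $\norm{T_0}=1$ and $\norm{T-T_0}\leq\ee$. The convex set $F$ contains $a_j$ and $T_0a_j$ for every $j\in P$, so it contains $x_0$ and $T_0x_0$. This says that $(x_0,\vv_0)\in\Pi(\ell_1)$ and $\vv_0(T_0x_0)=1$, and \eqref{eq:concl} is proved.

Finally, $T_0-T=\sum_{j\in P}e_j^*(\cdot)\,(T_0-T)e_j$ is $\omega^*$-$\omega^*$-continuous because $P$ is finite. If $\vv\in c_0$, then \eqref{eq:phi0} changes only finitely many coordinates, so $\vv_0\in c_0$.
\end{proof}

\begin{cor}\label{cor:l1}
The space $\ell_1$ has the BPBp-$\nu$, with any $0<\delta<3\ee^3/16$.
\end{cor}

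\begin{proof}
We recall why $\nu(T)=\norm{T}$ on $\ell_1$. Every $\psi\in B_{\ell_\infty}$ with $\psi_j=1$ gives a pair $(e_j,\psi)\in\Pi(\ell_1)$, and its other coordinates can be chosen so that $|\psi(Te_j)|=\norm{Te_j}$.

Now let $T$, $x$, $\vv$ be as in Definition~\ref{def:BPB}, and choose $|\theta|=1$ with $\theta\vv(Tx)=|\vv(Tx)|$. Apply Theorem~\ref{th:l1} to $\theta T$ and multiply the resulting operator by $\overline{\theta}$.
\end{proof}

\section{BPB property for numerical radius in $c_0$}

The last assertion of Theorem~\ref{th:l1} lets us pass to the predual.

\begin{theo}\label{th:c0}
Suppose that $0<\ee<1$, $T\in S_{\LL(c_0)}$, $(x,\vv)\in\Pi(c_0)$ and $\re\vv(Tx)>1-3\ee^3/16$. Then some $T_0\in S_{\LL(c_0)}$ and $(x_0,\vv_0)\in\Pi(c_0)$ satisfy~\eqref{eq:concl}. If one only assumes $|\vv(Tx)|>1-3\ee^3/16$, the same holds with $|\vv_0(T_0x_0)|=1$ as the last condition.
\end{theo}

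\begin{proof}
Apply Theorem~\ref{th:l1} to $T^*$ and $(\vv,x)\in\Pi(\ell_1)$. We obtain a pair $(\vv_0,x_0)\in\Pi(\ell_1)$ with $x_0\in c_0$, so that $(x_0,\vv_0)\in\Pi(c_0)$. The new operator is $\omega^*$-$\omega^*$-continuous, hence equal to $T_0^*$ for some $T_0\in S_{\LL(c_0)}$. Since $\norm{T-T_0}=\norm{T^*-T_0^*}$ and $\vv_0(T_0x_0)=x_0(T_0^*\vv_0)$, \eqref{eq:concl} follows. For the second assertion, rotate $T$ as in Corollary~\ref{cor:l1}.
\end{proof}

This contains \cite[Theorem~4.1]{GK}. (That statement has a modulus in its hypothesis, so its conclusion must also be read with a modulus, as $T=-\mathrm{Id}$ shows.)

\begin{cor}
The space $c_0$ has the BPBp-$\nu$, with any $0<\delta<3\ee^3/16$.
\end{cor}

\begin{proof}
The pairs $(u,e_j^*)$ with $u\in B_{c_0}$ and $u_j=1$ lie in $\Pi(c_0)$, and the supremum of $|e_j^*(Tu)|$ over such $u$ is $\norm{T^*e_j^*}$. Hence $\nu(T)=\norm{T}$ for every $T\in\LL(c_0)$, and Theorem~\ref{th:c0} applies.
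\end{proof}

\section{Sharpness and remarks}

The proofs above do not depend on this section. We first show that they lose at most a factor $3/4$, and nothing for real scalars. The example iterates the usual two-dimensional one for the sharpness of Bollob\'as' theorem; compare~\cite{CKMMR}.

\begin{prop}
If $\mathbb{K}=\mathbb{R}$, Theorems~\ref{th:l1} and~\ref{th:c0} hold with $\ee^3/4$ in place of $3\ee^3/16$. If $\Gamma$ has at least three points, then over either field both theorems fail with any number larger than $\ee^3/4$.
\end{prop}

\begin{proof}
For real scalars $w=1$ in the proof of Lemma~\ref{lem:face}, so \eqref{eq:face} holds without the term $\ee/4$. In the proof of Theorem~\ref{th:l1} we then have $h(Ta_j)\geq\ee^2/2$ for $j\notin G$, and $h(Tx)<\ee^3/4$ suffices to give $\sum_{j\notin G}|x_j|<\ee/2$.

For the second assertion, label three points of $\Gamma$ as $1,2,3$ and take $\ee<s<1$. Put
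\[
x=\Bigl(1-\frac s2\Bigr)e_1+\frac s2\,e_2,\qquad \vv=e_1^*+e_2^*+(1-s)e_3^*,
\]
and let $Te_1=e_1$, $Te_2=(1-\frac s2)e_2+\frac s2e_3$ and $Te_j=0$ otherwise. Then $(x,\vv)\in\Pi(\ell_1)$, $\norm{T}=1$ and $\vv(Tx)=1-s^3/4$.

Suppose that $T_0$, $x_0$, $\vv_0$ have norm one, lie within $\ee$ of $T$, $x$, $\vv$, and satisfy $|\vv_0(T_0x_0)|=1$. Note that $\norm{u-v}\geq2|u_k|$ whenever $u,v\in S_{\ell_1}$ and $v_k=0$. Hence $(x_0)_2\neq0$, which forces $|\vv_0(T_0e_2)|=1=\norm{T_0e_2}$. The same observation now gives $(T_0e_2)_3\neq0$, which forces $|(\vv_0)_3|=1$. This contradicts $|(\vv_0)_3|\leq1-s+\ee<1$. Letting $s\downarrow\ee$ settles the case of $\ell_1$. Since $\vv\in c_0$ and $T$ is the adjoint of an operator on $c_0$, the case of $c_0$ follows by taking adjoints.
\end{proof}

\begin{rem}
The construction can be made explicit. Given $u\in B_{\ell_1}$, let $I=\{i\colon \re(\vv_iu_i)>(1-\ee)|u_i|\}$ and
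\[
z(u)=\sum_{i\in I}|u_i|\,\overline{(\vv_0)_i}\,e_i+\Bigl(1-\sum_{i\in I}|u_i|\Bigr)x\in F.
\]
The vector $u$ is a convex series of the atoms $(u_i/|u_i|)e_i$, $u_i\neq0$, and of $0$. One obtains $z(u)$ by moving the atoms with $i\in I$ as in Lemma~\ref{lem:face}, and moving the other atoms and $0$ to $x$. By the triangle inequality, $\norm{u-z(u)}$ is at most the right side of~\eqref{eq:face}. In Theorem~\ref{th:l1} one may thus use $G=\{j\colon h(Ta_j)<3\ee^2/8\}$ and set $T_0a_j=z(Ta_j)$ for $j\in P$.
\end{rem}

\begin{rem}
In both theorems $T_0-T$ has finite rank. They therefore hold, with the same estimate, within any linear space of operators containing those of finite rank, such as the compact operators. Properties of this kind are studied in~\cite{AFS,GMMR}.
\end{rem}

\end{document}
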